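# ENTIRE EXTENSION FROM TANGENT LINES BY NEWTON INTERPOLATION

Claude

*Autonomous unpublished manuscript*

> **Abstract.** Tumanov proved that a function outside a convex plane curve extends to an entire function on $\mathbf C^2$ if it has entire extensions from the tangent lines that depend continuously on the line. We give a short proof using only Newton interpolation and function theory in one variable. The proof works for $C^1$ curves. It also shows that the continuity assumption is unnecessary, which answers a question of Tumanov.

This note gives an elementary proof of the next theorem, which Tumanov [T] established for $C^2$ curves of positive curvature.

**Theorem 1.** *Let $\Lambda$ be a closed convex curve of class $C^1$ in $\mathbf R^2=\mathbf C$, with tangent lines $l_\lambda$, $\lambda\in\Lambda$, and let $f$ be a complex-valued function outside $\Lambda$. Assume that for each $\lambda$ some entire function $f_\lambda$ of one variable agrees with $f$ on $l_\lambda\setminus\Lambda$. Assume also that $(z,\lambda)\mapsto f_\lambda(z)$ is continuous, or only locally bounded. Then there is an entire function $F(x,y)$ on $\mathbf C^2$ that equals $f$ at all real points outside $\Lambda$.*

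We shall obtain $F=f_\lambda$ on the whole of $l_\lambda$, so it makes no difference whether $\Lambda$ itself is included in the domain of $f$. Tumanov noted that positive curvature is inessential and that local boundedness can replace continuity. He removed the assumption on $(z,\lambda)\mapsto f_\lambda(z)$ for real-analytic $\Lambda$, and left the smooth case open. We remove it for all $C^1$ curves (Theorem 4).

For the circle, the theorem was found by Aguilar, Ehrenpreis and Kuchment [AEK] in their study of the exponential Radon transform, and Öktem [Ö] derived it from a theorem of Siciak [S]. The history is told in [KL]. The only proof for general curves known to us is that of [T]. It regards the data as a CR function on the Levi-flat hypersurface formed by the complexified tangent lines. It then extends this function to the three components of the complement by Lewy's method and the Hartogs extension theorem.

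We instead write $F$ as a single Newton series in $y$, whose nodes lie on a sequence of tangent lines. The tools are old. Expanding in polynomials in one variable and estimating the coefficients in the other goes back to Hartogs and Bernstein, and Siciak [S] used interpolation series for this purpose; see [JP]. Dividing by products of equations of lines is familiar from polynomial interpolation in the plane, as in Chung and Yao [CY]. Irigoyen [I] uses divided differences to recover a given entire function from its restrictions to lines through the origin, and our estimate for separated nodes is analogous to his Lemmas 4 and 5. No result of these papers is needed below.

<p align="center">* &emsp; * &emsp; *</p>

We begin with the geometry. Since $\Lambda$ is convex and $C^1$, its tangent lines are its supporting lines. An exterior point lies on exactly two of them, a point of $\Lambda$ on exactly one, and an interior point on none. Thus *two distinct tangent lines can meet only outside $\Lambda$, and no three are concurrent.*

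After rescaling, $\Lambda$ lies in the square $[-1,1]^2$. For $0\le a\le 1$, the upper tangent line of slope $a$ is
$$
L(a):\ y=ax+b(a),\qquad b(a)=\max_{(x,y)\in\Lambda}(y-ax).
$$
Clearly $|b(a)|\le2$ and $|b(a)-b(a')|\le|a-a'|$. Hence
$$
\big|(ax+b(a))-(a'x+b(a'))\big|\ \ge\ (|x|-1)\,|a-a'|,\qquad x\in\mathbf C. \tag{1}
$$
In particular, any two of the lines $L(a)$ cross in the strip $|x|\le1$. If $L(a)=l_\lambda$, put
$$
g(a,x)=f_\lambda\big(x+i(ax+b(a))\big),\qquad x\in\mathbf C .
$$
This is an entire function of $x$. For real $x$ it equals $f(x,ax+b(a))$ whenever that point is outside $\Lambda$.

Choose slopes $a_0,a_1,\ldots\in[0,1]$ one after another so that
$$
|a_n-a_k|\ge\frac1{4n}\qquad (k<n). \tag{2}
$$
This is possible because the values forbidden for $a_n$ fill $n$ intervals of total length $1/2$. Write
$$
L_n=L(a_n),\qquad y_n(x)=a_nx+b(a_n),\qquad g_n(x)=g(a_n,x).
$$
Since $f_\lambda(z)$ is locally bounded and $\Lambda$ is compact,
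$$
M(R):=\sup_n\,\max_{|x|\le R}|g_n(x)|<\infty\qquad\text{for every }R>0. \tag{3}
$$
The extension will be the Newton series
$$
F(x,y)=\sum_{n=0}^\infty c_n(x)\,\omega_n(x,y),\qquad
\omega_n(x,y)=\prod_{k<n}\big(y-y_k(x)\big),\quad\omega_0=1. \tag{4}
$$
Let $F_n$ denote the sum of its terms with indices $0,\dots,n$.

**Lemma 2.** *There are entire functions $c_0,c_1,\ldots$ such that $F_n(x,y_k(x))=g_k(x)$ for all $k\le n$ and $x\in\mathbf C$.*

*Proof.* Take $c_0=g_0$. Once $c_0,\dots,c_{n-1}$ are found, put
$$
c_n(x)=\frac{g_n(x)-F_{n-1}(x,y_n(x))}{\omega_n(x,y_n(x))}.
$$
The denominator is a polynomial of degree $n$. Its roots are the abscissas of the points $L_n\cap L_k$, $k<n$. They are distinct, since no three tangent lines are concurrent. If $(\xi,\eta)=L_n\cap L_k$, then
$$
g_n(\xi)=f(\xi,\eta)=g_k(\xi)=F_{n-1}(\xi,\eta),
$$
so the numerator vanishes at $\xi$ as well. Hence $c_n$ is entire. The required identity holds for $k=n$ by the definition of $c_n$. It persists for $k<n$ because $\omega_n(x,y_k(x))=0$. ∎

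**Lemma 3.** *If $R>1$ and $|x|\le R$, then*
$$
|c_n(x)|\le M(R)\Big(\frac{8e}{R-1}\Big)^n .
$$

*Proof.* The case $n=0$ is clear, so let $n\ge1$. By the maximum principle we may assume $|x|=R$. Then $y_0(x),\dots,y_n(x)$ are distinct by (1). The polynomial $F_n(x,\cdot)$ has degree at most $n$ and takes the values $g_0(x),\dots,g_n(x)$ at these points. Its coefficient of $y^n$ is $c_n(x)$, so Lagrange's formula gives
$$
c_n(x)=\sum_{j=0}^n\frac{g_j(x)}{\prod_{k\le n,\,k\ne j}\big(y_j(x)-y_k(x)\big)} .
$$
By (2), the numbers $a_0,\dots,a_n$ are at least $1/(4n)$ apart. If exactly $r$ of them are less than $a_j$, it follows that
$$
\prod_{k\le n,\,k\ne j}|a_j-a_k|\ge\frac{r!\,(n-r)!}{(4n)^n}.
$$
Each $r=0,\dots,n$ occurs for one $j$. Using (1), we get
$$
|c_n(x)|\le M(R)\Big(\frac{4n}{R-1}\Big)^n\sum_{r=0}^n\frac1{r!\,(n-r)!}
=M(R)\Big(\frac{8}{R-1}\Big)^n\frac{n^n}{n!},
$$
and $n^n/n!\le e^n$. ∎

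*Proof of Theorem 1.* Fix $\rho>0$. On the bidisc $|x|,|y|\le\rho$ we have $|\omega_n|\le(2\rho+2)^n$. Lemma 3 with $R=1+32e(\rho+1)$ shows that the $n$th term of (4) is at most $M(R)\,2^{-n}$ there. Hence $F$ is entire on $\mathbf C^2$.

Call a tangent line $l_\lambda$ *good* if $F=f_\lambda$ on it. By Lemma 2, every $L_n$ is good. On any tangent line $l_\lambda$, the difference $F-f_\lambda$ is the restriction of an entire function of a linear parameter. It vanishes wherever $l_\lambda$ crosses a good line, since both terms equal $f$ there, and distinct lines cross $l_\lambda$ at distinct points. By the identity theorem, $l_\lambda$ is good as soon as it crosses infinitely many good lines within a bounded set.

Each $L(a)$ crosses all $L_n\ne L(a)$ in the strip $|x|\le1$, so all the lines $L(a)$ are good. Any other tangent line crosses all but at most one of these uncountably many lines. Infinitely many of the crossings lie in some bounded set, so this line is good too. The tangent lines cover the exterior of $\Lambda$, and therefore $F=f$ there. ∎

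We finish with Tumanov's question. The assumption on $(z,\lambda)\mapsto f_\lambda(z)$ served only to give (3), and we can secure (3) by choosing the slopes with more care. Passing to a large set of parameters on which the bounds are uniform is a standard device in the theory of separate analyticity; see [JP].

**Theorem 4.** *Theorem 1 remains true without any assumption on the dependence of $f_\lambda$ on $\lambda$.*

*Proof.* It suffices to find slopes that satisfy (2) and (3). Let $\mu$ be Lebesgue outer measure. Recall that $\mu(\bigcup A_N)=\lim\mu(A_N)$ for every increasing sequence of sets $A_N$, measurable or not.

We construct sets $[0,1]=E_0\supset E_1\supset\cdots$ with $\mu(E_n)>1/2$. Given $E_{n-1}$, the sets
$$
A_N=\Big\{a\in E_{n-1}:\ \max_{|x|\le n}|g(a,x)|\le N\Big\},\qquad N=1,2,\ldots,
$$
increase to $E_{n-1}$. So one of them has outer measure greater than $1/2$, and we take it as $E_n$.

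At each step, condition (2) forbids a set of measure at most $1/2$. We can therefore choose the slopes with $a_n\in E_n$. Given $R$, fix an integer $m\ge R$. For $n\ge m$ we have $a_n\in E_m$, so these $g_n$ have a common bound on the disc $|x|\le R$. The finitely many remaining $g_n$ are bounded there as well, and (3) follows. ∎
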